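\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ntn}[dfn]{Notation}
\newtheorem{cnstr}[dfn]{Construction}
\newtheorem{exm}[dfn]{Example}
\newtheorem{qst}[dfn]{Question}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathrm K}\newcommand{\KH}{\mathrm{KH}}
\newcommand{\TC}{\mathrm{TC}}\newcommand{\Kinv}{\mathrm K^{\mathrm{inv}}}
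\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\QCoh}{QCoh}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Sym}{Sym}

\title{Trace methods beyond finite cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Dundas--Goodwillie--McCarthy theorem, and descent for truncating invariants along abstract blow-ups, for algebraic stacks whose stabilizers need not be linearly reductive, in large positive and mixed characteristic. The results apply to any stack of finite type over $\ZZ$ with affine diagonal whose generic fiber has a good moduli space, and to stacks projective over these. For a given thickening or blow-up they hold at almost all primes, although the cohomological dimension is typically infinite at every prime. The proof constructs $c$-structures from tilting modules and establishes a generation theorem for equivariant perfect complexes.
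\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the Dundas--Goodwillie--McCarthy theorem \cite{DGM}, the invariant $\Kinv=\fib(\K\to\TC)$ does not distinguish a connective ring spectrum from its nilpotent quotients. This is the main tool for computing $p$-adic $\K$-theory, and one would like to have it for algebraic stacks. Elmanto and Sosnilo \cite{ES} proved it for quotients of affine schemes by linearly reductive groups; see also \cite{BKRS}. Levy and Sosnilo \cite{LS} introduced $c$-categories, proved the theorem for them, and deduced it for a large class of stacks of finite cohomological dimension.

In characteristic zero, finite cohomological dimension is a mild condition. In positive and mixed characteristic, where the $p$-adic content of the theorem lies, it is a severe one. For a stack with affine diagonal it forces all stabilizers in characteristic $p$ to be linearly reductive \cite{HR}. This excludes $\mathrm{SL}_2$, and with it most moduli stacks of sheaves, local systems and representations. The same restriction appears in the results on cdh descent in \cite{Hoy,HK,BKRS}.

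We show that the restriction can be removed at almost all primes. Let $B$ be a finitely generated integral domain containing $\ZZ$. Call an algebraic stack of finite type over $B$ with affine diagonal \emph{generically good} if its generic fiber is projective over a finite type stack that has affine diagonal and a good moduli space. Examples are the quotients $[X/G]$, where $G$ is split reductive and $X$ is affine, or projective with a linearized ample line bundle, or a semistable locus. The singularities of $X$ are arbitrary.

\begin{thm}\label{thm:dgm}
Let $\cX$ be a generically good stack over $\ZZ$, and let $\cX_0\subset\cX$ be defined by a nilpotent ideal. For all but finitely many primes $p$, and all $m\ge1$, the square
\[
\begin{tikzcd}
\K(\cX_{\ZZ/p^m})\ar[r]\ar[d]&\TC(\cX_{\ZZ/p^m})\ar[d]\\
\K(\cX_{0,\FF_p})\ar[r]&\TC(\cX_{0,\FF_p})
\end{tikzcd}
\]
is a pullback.
\end{thm}

Here $\K$ and $\TC$ are applied to the category of all perfect complexes. The theorem is a special case of the next one. For a localizing invariant $E$ and a connective $B$-algebra $R$, write
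\[
E_R(\cX)=E(\Perf(\cX)\otimes_B\Perf(R)).
\]

\begin{thm}\label{thm:main}
Let $\cX$ be generically good over $B$. Fix a closed substack $\cX_0\subset\cX$ defined by a nilpotent ideal, and a projective morphism $\cY\to\cX$ that is an isomorphism away from a closed substack $\cZ$. After inverting one nonzero element of $B$, the following hold for every truncating invariant $E$ and every connective $B$-algebra $R$.
\begin{enumerate}
\item $E_R(\cX)\to E_{R'}(\cX)$ is an equivalence for every nilpotent extension $R\to R'$.
\item $E_R(\cX)\to E_R(\cX_0)$ is an equivalence.
\item $E_R(\cX)\to E_R(\cY)\times_{E_R(\cY\times_\cX\cZ)}E_R(\cZ)$ is an equivalence.
\item If $R$ is a commutative ring that is finite over a regular noetherian $B$-algebra, then $\Perf(\cX)\otimes_B\Perf(R)\simeq\Perf(\cX_R)$.
\end{enumerate}
\end{thm}

Since $B$ can be a parameter space, the theorem also gives a bound on $p$ for reductive quotient stacks in terms of the ambient representation and the degrees of the equations alone (Corollary~\ref{cor:uniform}). Another consequence is the Weibel vanishing bound for homotopy $\K$-theory at almost all primes (Corollary~\ref{cor:weibel}).

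Theorem~\ref{thm:main} does not follow from the characteristic zero case by spreading out. Finite cohomological dimension concerns infinitely many sheaves at once, and for $B\mathrm{SL}_2$ it fails at every prime. For $B\mathbb G_a$, assertion (1) itself holds over $\QQ$ and fails at every prime (Example~\ref{exm:ga}).

The proof has two parts. The first starts from the weight structure defined by tilting modules. Tensoring with an ideal sheaf loses connectivity in this weight structure, and the loss for its tensor powers can be unbounded. What does spread out from characteristic zero is that the loss \emph{per tensor factor} is small. After applying the theorem of Land and Tamme \cite{LT}, every tensor factor comes with a suspension, which pays for the loss. This produces a $c$-structure adapted to the given thickening, to which the theory of \cite{LS} applies.

That argument only sees perfect complexes built from representations of the group and an ample line bundle. In infinite cohomological dimension there can be others. The second part shows that, for large $p$, there are no others (Theorem~\ref{thm:generation}). The bound on $p$ has to be independent of the complex, and this requires the linkage principle.

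Several ideas come from elsewhere. The weight structure extends the good filtration t-structure of Fargues and Scholze, who also met the generation problem for the stack of $L$-parameters \cite[VIII.5]{FS}. Bounding cohomology by chains of linked weights goes back to Friedlander and Parshall \cite{FP}. The passage from nilinvariance to blow-ups is that of \cite{KST,LT,Kha20}. Kubrak and Prikhodko \cite{KP} studied an analogous spreading out problem for Hodge cohomology.

The results fall short of a theorem for all stacks and all primes. We do not compute the set of excluded primes, and we prove nothing at those primes.

Section~\ref{sec:tilting} sets up the weight structure and Section~\ref{sec:cstr} builds the $c$-structures. Section~\ref{sec:generation} contains the generation theorem. The theorems above are proved in Section~\ref{sec:stacks}. Section~\ref{sec:counter} treats $B\mathbb G_a$, and also answers a question of Levy and Sosnilo about $c$-categories of width $0$.

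\subsection*{Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories and indexing is homological. A set of objects \emph{generates} a small stable category if it does so under shifts, cofibers and retracts.
\item A statement holds \emph{generically} if it holds after replacing $B$ by $B[1/f]$ for some $f\ne0$. We may therefore assume that $B$ is regular, and that any finitely many given stacks are flat over $B$. The fraction field of $B$ is $K$.
\item Localizing invariants need only be defined on $B$-linear categories, and need not preserve filtered colimits. Such an invariant is \emph{truncating} if $E(A)\simeq E(\pi_0A)$ for connective algebras $A$. Examples are $\Kinv$ and $\KH$ \cite[\S3]{LT}.
\item A complex of sheaves is \emph{t-connective} if its homology sheaves vanish in negative degrees. A morphism is \emph{projective} if it is representable and proper with a relatively ample line bundle.
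\end{enumerate}

\section{Weight structures from tilting modules}\label{sec:tilting}

Let $G$ be a split connected reductive group over $\ZZ$ with maximal torus $T$. Write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and dual Weyl modules. A \emph{tilting module} is a $G$-module, finite free over $\ZZ$, that has a filtration by Weyl modules and also a good filtration, that is, one by dual Weyl modules. We use the following facts from \cite[II.4, II.B, II.E]{Jan} and \cite{Mat}.
\begin{enumerate}
\item[(T1)] Good filtrations are preserved by tensor products. Hence tilting modules are closed under tensor products and duals.
\item[(T2)] If $M$ has a good filtration, then $\RG(G,M\otimes R)=M^G\otimes R$ for every commutative ring $R$.
\item[(T3)] Every Weyl module has a finite coresolution by tilting modules.
\end{enumerate}

\begin{ntn}\label{ntn:ambient}
Let $U$ and $V$ be $G_B$-modules that are finite free over $B$, with $V$ of rank $n+1$. We regard $U$ as an affine space and put
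\[
Q=\PP(V)\times_BU,\qquad \cP=\Perf([Q/G]).
\]
We assume that $\Sym^aV^\vee$ for $a\le n$, and all $\bigwedge^aU^\vee$, are summands of modules $M\otimes B$ with $M$ tilting. This holds generically, because representations of $G_K$ are semisimple.
\end{ntn}

\begin{lem}\label{lem:ambient}
Consider the objects $\cO(-i)\otimes M$, where $0\le i\le n$ and $M$ is tilting.
\begin{enumerate}
\item They generate $\Perf([Q_\Lambda/G])$ for every regular noetherian $B$-algebra $\Lambda$.
\item For $F\in\cP$ and a commutative $B$-algebra $R$, we have $\RG([Q/G],F)\otimes_BR\simeq\RG([Q_R/G],F_R)$.
\item The retracts of their finite sums form the heart of a bounded weight structure on $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By regularity, perfect complexes are the bounded complexes with coherent homology. Every equivariant coherent sheaf on $Q_\Lambda$ extends to $\PP(V)\times\PP(U\oplus\Lambda)$. The projective bundle formula \cite{Kha20} therefore reduces us to a $G_\Lambda$-module $N$ that is finite over $\Lambda$.

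Choose a finite saturated set of weights containing those of $N$, and a maximal element $\lambda$ of it. The canonical map $\Delta(\lambda)\otimes N_\lambda\to N$ is bijective in weight $\lambda$, so its kernel and cokernel have weights in a smaller saturated set. The $\Lambda$-module $N_\lambda$ is perfect. We conclude by induction and (T3).

(2) By (1), we may take $F=\cO(-i)\otimes M$. Both sides vanish if $i>0$. If $i=0$, the map is the sum of the base change maps for the $G$-modules $\Sym^aU^\vee\otimes M$. These modules are generated by tilting modules, so (T2) applies.

(3) The Koszul complex is a finite left resolution of $\Sym^aU^\vee$, for $a>0$, by the modules $\bigwedge^bU^\vee\otimes\Sym^{a-b}U^\vee$ with $b\ge1$. By induction on $a$, the module $\Sym^aU^\vee\otimes M$ has no higher cohomology for any tilting $M$. The spectrum $\map(\cO(-i)\otimes M,\cO(-j)\otimes M')$ is zero for $i<j$. For $i\ge j$ it is
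\[
\RG(G,\Sym^{i-j}V^\vee\otimes\Sym U^\vee\otimes M^\vee\otimes M'),
\]
which is discrete. Now apply \cite[Theorem 4.3.2]{Bon}.
\end{proof}

We write $\Ind(\cP)_{\ge0}$ for the subcategory generated under colimits by this heart. It equals $\Ind(\cP_{\ge0})$. It consists of the objects $N$ such that $\map(H,N)$ is connective for all $H$ in the heart, and it is stable under tensoring with tilting modules. Note that $\Ind(\cP)$ is in general different from $\QCoh([Q/G])$. Both contain $\cP$ as a full symmetric monoidal subcategory.

\begin{dfn}
An object $F\in\Ind(\cP)$ has \textbf{loss} at most $a$ if $F\otimes\Ind(\cP)_{\ge0}\subset\Ind(\cP)_{\ge-a}$.
\end{dfn}

Loss is subadditive under tensor products. To bound it, it suffices to test on the finitely many objects $\cO,\dots,\cO(-n)$.

\begin{lem}\label{lem:spread}
If $F\in\cP$ is t-connective, then generically $F$ has loss at most $n$.
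\end{lem}

\begin{proof}
The stack $[Q_K/G]$ has cohomological dimension at most $n$. So $F(-i)_K$ has weights $\ge-n$. This means that it is a retract of a finite extension of objects $\Sigma^jH$, with $j\ge-n$ and $H$ in the heart. By Lemma~\ref{lem:ambient}(1,2), $\Perf([Q_K/G])$ is the filtered colimit of the categories $\Perf([Q_{B[1/f]}/G])$. Hence the same description holds generically for $0\le i\le n$.
\end{proof}

\section{\texorpdfstring{$c$}{c}-structures in large characteristic}\label{sec:cstr}

\subsection{Recollections}
Let $\cC$ be a small idempotent complete stable category. A generating set of objects of $\cC$ generates a weight structure $w$ on $\Ind(\cC)$. Its connective objects are those that receive connective mapping spectra from the generators. Following \cite[\S3]{LS}, this is a \emph{$c$-structure of width $\le n$} if two conditions hold. First, the objects of $\cC$ are $w$-bounded. Second, every $w$-connective object is a filtered colimit of objects of $\cC$ along maps that eventually factor through $\Ind(\cC)_{w\ge-n}$.

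We use three results of Levy and Sosnilo \cite[\S4.3 and \S5]{LS}. Let $n\ge1$, let $\cC$ have a $c$-structure of width $\le n$, and let $f:\cC\to\cD$ be an exact functor whose image generates. Write $f_!\dashv f^*$ for the adjunction on ind-categories.
\begin{enumerate}
\item[(LS1)] If $f^*f_!$ preserves connective objects, then $\cD$ has a $c$-structure of width $\le n$ for which $f_!$ is weight exact and $f^*$ detects connectivity.
\item[(LS2)] Suppose moreover that $I=\fib(\mathrm{id}\to f^*f_!)$ preserves connective objects. Suppose also that, for some $m$, the map $I^{\circ m}\to\mathrm{id}$ factors through a colimit preserving functor that raises connectivity by one. Then every truncating invariant inverts $f$.
\item[(LS3)] There is a connective ring spectrum $A$ with $\Sigma^nE(\cC)\simeq E(A)$ for all localizing invariants $E$.
\end{enumerate}
The resolutions used in their proofs are $B$-linear when $\cC$ and $f$ are. So these results apply to invariants of $B$-linear categories.

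\subsection{The construction}
We keep Notation~\ref{ntn:ambient} and assume $n\ge1$, which can be arranged by enlarging $V$.

\begin{cnstr}
Let $S$ be a finite set of t-connective objects of $\cP$. A \emph{word} is an object
\[
\Sigma^jF_1\otimes\dots\otimes F_m,\qquad F_i\in S,\quad 0\le m\le2j.
\]
It is \emph{strict} if $m<2j$. Let $\cW\subset\Ind(\cP)$ be generated under colimits and extensions by the words. Let $\cW^+$ be generated in the same way by the strict words. Counting factors gives
\[
\cO\in\cW,\qquad\cW\otimes\cW\subset\cW,\qquad\cW\otimes\cW^+\subset\cW^+,\qquad\cW^+\otimes\cW^+\subset\Sigma\cW.
\]
We have $\Sigma F\in\cW^+$ for $F\in S$. Both $\cW$ and $\cW^+$ are stable under tensoring with connective $B$-modules.
\end{cnstr}

\begin{prop}\label{prop:cstr}
Generically, $\cP$ has a $c$-structure of width $\le n$ whose connective objects are stable under tensoring with $\cW$.
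\end{prop}

\begin{proof}
There are finitely many tensor products of at most $2n$ elements of $S$, and they are t-connective. By Lemma~\ref{lem:spread}, we may assume that each has loss at most $n$. A product of $m$ elements of $S$ then has loss at most
\[
n\lceil m/2n\rceil\le m/2+n.
\]
So every word has loss at most $n$.

Let $w$ be the weight structure generated by the objects $W^\vee\otimes H$, where $W$ is a word and $H$ lies in the heart of Lemma~\ref{lem:ambient}. An object $N$ is $w$-connective if and only if $W\otimes N\in\Ind(\cP)_{\ge0}$ for all words $W$. This condition is stable under tensoring with $\cW$. Since $\cO$ is a word and all words have loss at most $n$, we have
\[
\Ind(\cP)_{\ge n}\subset\Ind(\cP)_{w\ge0}\subset\Ind(\cP)_{\ge0}.
\]
The first inclusion shows that each $H$ has $w$-weights in $[-n,0]$. So the objects of $\cP$ are $w$-bounded. By the second inclusion, a $w$-connective object is a filtered colimit of objects of $\cP_{\ge0}$. These lie in $\Ind(\cP)_{w\ge-n}$ by the first.
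\end{proof}

For the rest of this section, assume that $B$ has been localized as in the proposition. For an associative algebra $A$ in $\Ind(\cP)$, let $\Perf(A)$ be the category of compact right $A$-modules in $\Ind(\cP)$. Put $E_R(A)=E(\Perf(A\otimes_BR))$.

\begin{cor}\label{cor:nil}
Let $A$ be an algebra whose underlying object lies in $\cW$. Let $R$ be a connective $B$-algebra and $E$ a truncating invariant.
\begin{enumerate}
\item $\Perf(A\otimes_BR)$ has a $c$-structure of width $\le n$.
\item $E_R(A)\simeq E_{R'}(A)$ for every nilpotent extension $R\to R'$.
\item $E_R(A)\simeq E_R(A')$ for every map of algebras $A\to A'$ whose fiber lies in $\cW^+$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from (LS1), since $A\otimes_BR\in\cW$. A module is connective exactly when its underlying object is $w$-connective.

For (2), let $J=\fib(R\to R')$. The functor $I$ in (LS2) is $-\otimes_RJ$, which preserves connective objects. For large $m$, the bimodule map $J^{\otimes_Rm}\to R$ factors through $\tau_{\ge1}R$. So (LS2) applies.

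For (3), let $J=\fib(A\to A')$. The functor $I$ is $-\otimes_AJ$, and it preserves connective objects by the bar construction. The object $J\otimes_AJ$ is a colimit of the objects $J\otimes A^{\otimes i}\otimes J$, so it lies in $\Sigma\cW$. Thus $I\circ I$ raises connectivity by one, and (LS2) applies again.
\end{proof}

An ideal $J\in S$ need not lie in $\cW$; only $\Sigma J$ is known to. So Corollary~\ref{cor:nil} does not directly apply to a classical thickening. The next proposition supplies the missing suspension.

\begin{prop}\label{prop:excision}
Let $A=A_1\times_{A_3}A_2$ be a pullback of algebras, all four lying in $\cW$. Put $J_i=\fib(A\to A_i)$, and suppose that $\Sigma J_1$ and $\Sigma J_2$ lie in $\cW^+$. Then $E_R$ carries this square to a pullback, for $E$ truncating and $R$ connective.
\end{prop}

\begin{proof}
Tensoring the square with $R$ preserves the hypotheses, so we may omit $R$. We run the construction of \cite[\S1]{LT}, using mapping objects in $\Ind(\cP)$. This is possible because $\cP$ is rigid.

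Let $\cL$ be the category of triples $(M_1,M_2,\phi)$, where $M_i\in\Perf(A_i)$ and $\phi:M_1\otimes_{A_1}A_3\to M_2\otimes_{A_2}A_3$. It has a semiorthogonal decomposition, which gives $E(\cL)=E(A_1)\oplus E(A_2)$. Put $e=(A_1,A_2,\mathrm{id})$ and $q=(0,A_2,0)$. These two objects generate $\cL$ as a $\cP$-module. Their mapping objects are
\[
\hom(e,e)=A,\qquad\hom(e,q)=J_1,\qquad\hom(q,e)=A_2,\qquad\hom(q,q)=A_2.
\]
So $e$ generates a copy of $\Perf(A)$. The idempotent completion of the quotient is $\Perf(C)$, where $C$ is the endomorphism algebra of the image of $q$. Its underlying object is
\[
C=\cof(J_1\otimes_AA_2\to A_2)=A_1\otimes_AA_2.
\]
The functor $\cof(\phi)$ induces an algebra map $C\to A_3$. As in \cite[\S1]{LT}, we get $E(A)\simeq E(A_1)\times_{E(C)}E(A_2)$, and the underlying map of $C\to A_3$ is the canonical one.

The fiber of $C\to A_3$ is therefore $\Sigma\fib(J_1\otimes_AA_2\to J_1)$. The map in parentheses is split by the unit of $A_2$. Hence
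\[
\fib(C\to A_3)\simeq\Sigma J_1\otimes_A\Sigma J_2,
\]
which lies in $\cW^+$ by the bar construction. It follows that $C\in\cW$. Corollary~\ref{cor:nil}(3) gives $E(C)\simeq E(A_3)$.
\end{proof}

\section{Generation of perfect complexes}\label{sec:generation}

Let $X\subset Q$ be a $G$-stable closed subscheme. The previous section concerns $\Perf(\cO_X)$, which is generated by pullbacks from $[Q/G]$. We now compare it with $\Perf([X/G])$. Fix a norm $\|\cdot\|$ on the character lattice of $T$.

\subsection{A vanishing theorem}

\begin{lem}\label{lem:linkage}
Let $H$ be a connected reductive group over an algebraically closed field of characteristic $p$. Let $w$ be the order of its Weyl group and $2\rho^\vee$ the sum of its positive coroots. Let $N$ and $M$ be finite dimensional $H$-modules. Suppose that all exterior powers of $N$ have good filtrations, and that the weights $\lambda$ of $M$ satisfy $\langle\lambda,2\rho^\vee\rangle\le h$. Then
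\[
H^i(H,\Sym^aN\otimes M)=0\qquad\text{for all $a$ and all }i\ge w(h/p+1).
\]
\end{lem}

\begin{proof}
The Koszul argument in Lemma~\ref{lem:ambient}(3) shows that $\Sym^aN\otimes\nabla(\lambda)$ has no higher cohomology. We may assume that $M$ is the simple socle $L(\lambda)$ of $\nabla(\lambda)$.

Suppose the group is nonzero for some $i>0$. Then $H^{i-1}(H,\Sym^aN\otimes L(\mu))\ne0$ for some composition factor $L(\mu)$ of $\nabla(\lambda)/L(\lambda)$. Continuing, we find dominant weights $\lambda=\lambda_0>\dots>\lambda_i$. By the linkage principle \cite[II.6.13]{Jan}, each $\lambda_j+\rho$ is congruent to a Weyl conjugate of $\lambda+\rho$ modulo $p$ times the root lattice. The numbers $\langle\lambda_j,2\rho^\vee\rangle$ are thus $i+1$ distinct integers in $[0,h]$, lying in at most $w$ residue classes modulo $p$. So $i+1\le w(h/p+1)$.
\end{proof}

\begin{lem}\label{lem:stabilizers}
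There are constants $p_0,w,\kappa_0$ with the following property. Let $x$ be a point of $U$ over an algebraically closed field of characteristic $p>p_0$, and suppose that its orbit is closed. Then its stabilizer $H$ is smooth, $\pi_0H$ has order prime to $p$, and $H^\circ$ is reductive with Weyl group of order at most $w$. After moving $x$ in its orbit, $H^\circ$ has a maximal torus contained in $T$, and
\[
|\langle\chi,2\rho_H^\vee\rangle|\le\kappa_0\|\chi\|\qquad\text{for all characters $\chi$ of $T$}.
\]
\end{lem}

\begin{proof}
We use noetherian induction on $U$. An integral closed subscheme $Z$ of positive characteristic is handled by increasing $p_0$. Suppose instead that $Z$ has characteristic zero. The stabilizer at its geometric generic point is smooth. There are two cases. Either this stabilizer has a nontrivial unipotent radical, or its identity component is split reductive and an element of $G$ conjugates a maximal torus of it into $T$.

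These data, together with the finite component group, are defined over a finitely generated subring of the algebraic closure. So the same description holds at all geometric points of a dense open subset of $Z$. In the second case it holds with a fixed root datum, a fixed map of character lattices and a fixed number of components. In the first case the orbits are not affine, by Matsushima's criterion \cite{Ric}, and so are not closed.
\end{proof}

\begin{dfn}
A $T$-equivariant perfect complex on $Q_\Lambda$ has \textbf{size} at most $h$ if it lies in the thick subcategory generated by the line bundles $\cO(a)\otimes\chi$ with $|a|+\|\chi\|\le h$. On $U_\Lambda$ we use the line bundles $\cO\otimes\chi$. The size of a $G$-equivariant complex is that of its restriction to $T$.
\end{dfn}

Size is subadditive under tensor products. Let $\pi:Q\to U$ be the projection. The cohomology of line bundles on projective space shows that $\pi_*$ multiplies size by at most a constant $\kappa_1$, which depends only on $V$.

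\begin{prop}\label{prop:vanishing}
Let $\epsilon>0$. Generically, the following holds for every regular noetherian $B$-algebra $\Lambda$. If $F\in\Perf([U_\Lambda/G])$ is t-connective of size at most $h$, then
\[
\pi_j\RG([U_\Lambda/G],F)=0\qquad\text{for }j\le-\epsilon h-w.
\]
\end{prop}

\begin{proof}
Invert all primes up to a bound $p_1\ge\max(p_0,w\kappa_0/\epsilon)$. We will enlarge $p_1$ once below.

\emph{Step 1: reduction to a field.} The ring $\cO(U)^G$ is finitely generated, and the modules $(\cO(U)\otimes M)^G$ are finite over it \cite{Ses}. By Lemma~\ref{lem:ambient} with $n=0$, the complex $\RG([U_\Lambda/G],F)$ is therefore bounded, has finite homotopy modules over $\cO(U_\Lambda)^G$, and commutes with base change in $\Lambda$. Its lowest nonzero homotopy module stays nonzero over some geometric point of $\Spec\Lambda$.

The hypotheses on $F$ are stable under base change. So we may assume that $\Lambda$ is an algebraically closed field. Characteristic zero is trivial, so let the characteristic be $p>p_1$. Write $\RG$ for $\RG([U_\Lambda/G],-)$ and fix $j\le-\epsilon h-w$.

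\emph{Step 2: neighborhoods of a closed orbit.} Let $x$ and $H$ be as in Lemma~\ref{lem:stabilizers}. Let $I$ be the ideal of the orbit and $N$ its conormal space at $x$. The orbit is smooth, so
\[
\RG(I^a/I^{a+1}\otimes F)=\RG(H,\Sym^aN\otimes F_x),
\]
where $F_x$ is the derived fiber.

The weights of $N$ are restrictions of weights of $U^\vee$. So the numbers $\langle\lambda,2\rho_H^\vee\rangle$ are bounded on the weights of all $\bigwedge^bN$, independently of $x$ and $p$. If $p_1$ is large enough, the composition factors of these modules have highest weights in the bottom alcove. They are then dual Weyl modules \cite[II.5.6]{Jan}, so each $\bigwedge^bN$ has a good filtration for $H^\circ$.

The complex $F_x$ is connective. The weights of its homology are restrictions of characters of norm at most $h$. We apply Lemma~\ref{lem:linkage} to $H^\circ$ with the bound $\kappa_0h$, and use that $\pi_0H$ has order prime to $p$. This shows that $\pi_j$ of the displayed complex vanishes. Hence $\pi_j\RG(\cO/I^a\otimes F)=0$ for all $a$.

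\emph{Step 3: Nakayama's lemma.} Put $P_a=\pi_j\RG(I^a\otimes F)$. By Step 2, every map $P_a\to P_0$ is surjective. The Rees algebra $\bigoplus_aI^a$ is finitely generated. By the finiteness theorem of \cite{TvdK}, $\bigoplus_aP_a$ is a finite module over $\bigoplus_a(I^a)^G$. If $a$ exceeds the degrees of its generators, the image of $P_a\to P_0$ lies in $I^GP_0$. Thus $P_0=I^GP_0$.

Every maximal ideal of $\cO(U_\Lambda)^G$ has the form $I^G$ for some closed orbit. Since $P_0$ is a finite module, it is zero.
\end{proof}

\subsection{The generation theorem}

\begin{thm}\label{thm:generation}
Let $X\to Q$ be a $G$-equivariant closed immersion of derived schemes such that $\cO_X$ is bounded with coherent homology. Generically, the functor
\[
\Perf(\cO_X\otimes_BR)\to\Perf([X_R/G])
\]
is an equivalence for every commutative ring $R$ that is finite over a regular noetherian $B$-algebra $\Lambda$.
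\end{thm}

\begin{proof}
By Lemma~\ref{lem:ambient}(2), the functor is fully faithful on the modules induced from $\cP$, and these generate. Let $g:X_R\to Q_\Lambda$ be the natural finite map. By Lemma~\ref{lem:ambient}(1), the image $\cC$ of the functor contains the image of $g^*$. The functor $g_*$ preserves perfect complexes, since $Q_\Lambda$ is regular. Put
\[
\Phi=\cof(g^*g_*\to\mathrm{id}).
\]
For $F\in\Perf([X_R/G])$, the fiber of $F\to\Phi^mF$ lies in $\cC$. If this map is null for some $m$, then $F$ is a retract of the fiber, and we are done.

Put $A=g_*\cO=\cO_X\otimes_BR$ and $\bar A=\cof(\cO\to A)$. Both are t-connective. Let $\kappa$ bound the size of $\cO_X$. Since $R$ is a perfect $\Lambda$-module with trivial action, $A$ and $\bar A$ also have size at most $\kappa$. The map $g_*g^*g_*F\to g_*F$ is split by the unit, so
\[
g_*\Phi F\simeq\Sigma\bar A\otimes g_*F.
\]
The same holds $T$-equivariantly. For $T$-equivariant line bundles $L,L'$ on $Q_\Lambda$ we obtain
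\begin{equation}\label{eq:lines}
g_*(g^*L^\vee\otimes\Phi^mg^*L')\simeq\Sigma^m\bar A^{\otimes m}\otimes A\otimes L^\vee\otimes L'.
\end{equation}

The torus $T$ is linearly reductive. So perfect complexes on $[X_R/T]$ are compact, and they are generated by the line bundles $g^*(\cO(a)\otimes\chi)$. In particular, as a $T$-equivariant complex, $F$ is a retract of a finite extension of shifts of these line bundles. Consider
\[
F_m=\pi_*g_*(F^\vee\otimes\Phi^mF)\in\Perf([U_\Lambda/G]).
\]
This expression is exact in each occurrence of $F$. By \eqref{eq:lines}, there is therefore a constant $c$, depending on $F$ but not on $m$, such that $\Sigma^{c-m}F_m$ is t-connective and has size at most $\kappa_1\kappa m+c$.

Choose $\epsilon>0$ with $\epsilon\kappa_1\kappa<1$, and localize $B$ as in Proposition~\ref{prop:vanishing}. This choice does not depend on $\Lambda$, $R$ or $F$. The spectrum
\[
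\map(F,\Phi^mF)=\RG([U_\Lambda/G],F_m)
\]
then has no homotopy in degrees up to $m-c-\epsilon(\kappa_1\kappa m+c)-w$. This bound tends to infinity with $m$. So $F\to\Phi^mF$ is null for large $m$.
\end{proof}

\section{Applications to algebraic stacks}\label{sec:stacks}

\subsection{Quotient stacks}
Call a $G$-scheme over $B$ \emph{semiprojective} if it has an equivariant closed immersion into some $\PP(V)\times U$. We use the same word for derived schemes with bounded coherent structure sheaf. We abbreviate $E_R([X/G])$ to $E^G(X)$, and write $E^G(X,Z)$ for the fiber of $E^G(X)\to E^G(Z)$.

\begin{prop}\label{prop:quotient}
Theorem~\ref{thm:main} holds for $\cX=[X/G]$ with $X$ semiprojective. Moreover, generically, $\TC_R(\cX)$ is bounded below independently of $R$.
\end{prop}

\begin{proof}
The proof involves finitely many semiprojective schemes, chosen independently of $E$ and $R$. So we may localize $B$ at each step. For each such $X\subset Q$, Theorem~\ref{thm:generation} identifies $\Perf([X/G])$ with $\Perf(\cO_X)$ and proves (4).

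At each step we let $S$ contain the ideals $\fib(\cO_Q\to\cO_X)$ of the subschemes involved, and the ideals of the inclusions among them. These are t-connective objects of $\cP$. Then $\cO_X$ is an extension of $\cO_Q$ and the suspension of an element of $S$, so it lies in $\cW$. Assertion (1) and the bound on $\TC$ follow from Corollary~\ref{cor:nil} and (LS3), since $\TC$ of a connective ring is $(-1)$-connective.

\emph{Thickenings.} For (2) we may assume that the ideal $I$ of $X_0$ has square zero. By \cite[\S7.4.1]{HA}, $\cO_X$ is then a pullback of algebras
\[
\cO_{X_0}\times_{\cO_{X_0}\oplus\Sigma I}\cO_{X_0}
\]
in $\QCoh([Q/G])$. All its terms lie in $\cP$. Proposition~\ref{prop:excision} applies with $J_1=J_2=I$. By Corollary~\ref{cor:nil}(3), $E_R$ inverts the projection $\cO_{X_0}\oplus\Sigma I\to\cO_{X_0}$, and hence also its two sections. This proves (2).

If $X$ is derived, add $\Sigma^{-1}\tau_{\ge1}\cO_X$ to $S$. Corollary~\ref{cor:nil}(3) then gives $E^G(X)\simeq E^G(X^{\mathrm{cl}})$.

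\emph{Closed covers.} Suppose $X$ is the scheme theoretic union of $G$-stable closed subschemes $X_1$ and $X_2$. Then $\cO_X=\cO_{X_1}\times_{\cO_{X_1\cap X_2}}\cO_{X_2}$. Proposition~\ref{prop:excision} gives $E^G(X,X_2)\simeq E^G(X_1,X_1\cap X_2)$.

\emph{Blow-ups.} Let $X'$ be the blow-up of $X$ in a $G$-stable closed subscheme $Z$, with exceptional divisor $D$. Generically, there is an equivariant surjection from some $\cO_X(-a)\otimes M$ onto the ideal of $Z$, with $M$ finite free over $B$. Let $\widetilde Z$ be its derived zero locus. Let $\widetilde X$ be the derived blow-up in $\widetilde Z$, with exceptional divisor $\widetilde D$. All three are semiprojective. By the semiorthogonal decompositions of \cite{Kha20},
\[
E^G(X,\widetilde Z)\simeq E^G(\widetilde X,\widetilde D).
\]
We have $\widetilde Z^{\mathrm{cl}}=Z$. The scheme $\widetilde X^{\mathrm{cl}}$ is a nilpotent thickening of $X'\cup\widetilde D^{\mathrm{cl}}$, and $X'\cap\widetilde D^{\mathrm{cl}}=D$. The two previous steps give $E^G(X,Z)\simeq E^G(X',D)$.

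\emph{Abstract blow-ups.} Let $f:Y\to X$ and $Z$ be as in (3). Embed $Y$ in $\PP_X(\mathcal M)$, where $\mathcal M$ is the pushforward of a high power of a linearized relatively ample line bundle. The sheaf $\mathcal M$ is invertible on $X\setminus Z$. Let $Z'$ be defined by the product of the ideal of $Z$ and the first Fitting ideal of $\mathcal M$. It is $G$-stable and has the same support as $Z$.

The strict transform of $\mathcal M$ on the blow-up $X'$ of $Z'$ is invertible \cite[I.5.4]{RG}. Since $X\setminus Z$ is schematically dense in $X'$, the map $X'\to X$ factors through $Y$. By the universal property of blow-ups, $X'$ is also the blow-up of $Y$ in $f^{-1}Z'$. Therefore
\[
E^G(X,Z')\simeq E^G(X',D)\simeq E^G(Y,f^{-1}Z').
\]
By (2) we may replace $Z'$ by $Z$. This proves (3).
\end{proof}

\subsection{Stacks with a good moduli space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
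Let $\cX_K$ be projective over a stack $\mathcal S$ with affine diagonal and good moduli space $M$. By the local structure theorem for good moduli spaces \cite{AHR}, there is a Nisnevich cover $M'\to M$, with $M'$ affine, such that $\mathcal S\times_MM'$ is the quotient of an affine scheme by some $\mathrm{GL}_r$.

The cover splits over the strata of a finite stratification of $M$. So there are open subspaces $\emptyset=M_0\subset\dots\subset M_s=M$ and Nisnevich squares
\[
\begin{tikzcd}
V_i\ar[r,hook]\ar[d]&W_i\ar[d]\\
M_{i-1}\ar[r,hook]&M_i
\end{tikzcd}
\]
with $V_i\subset W_i$ open in $M'$. Write each $V_i$ and $W_i$ as a finite union of principal open subsets of $M'$. Generically, all these data and the map $\cX\to M$ are defined over $B$.

For $W\to M$ \'etale, put $\cC(W)=\Perf(\cX\times_MW)$. Let $W$ be $M'$ or an intersection of the chosen principal open subsets. Then $\cX\times_MW$ is the quotient of a semiprojective scheme by $\mathrm{GL}_r$. By Theorem~\ref{thm:generation}, we may assume that $\cC(W)$ is generated by twists of representations, and hence by the image of $\cC(M')$. Cohomology of bounded complexes commutes with inverting an invariant function. It follows that
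\[
\cC(W)\simeq\cC(M')\otimes_{\Perf(M')}\Perf(W).
\]
By Zariski descent on both sides, the same holds for finite unions of such $W$. So restriction between two of these unions is a Verdier quotient up to retracts.

The functor $\cC$ carries the Nisnevich squares above, and the Zariski squares that build $V_i$ and $W_i$, to pullbacks. In each pullback, one functor to the terminal vertex is a Verdier quotient up to retracts. By \cite[Theorem 18]{Tam} and its proof, the parallel functor is then also one, with the same kernel. This property is preserved by $-\otimes_B\Perf(R)$.

Consequently $E_R(\cX)$ is a finite iterated pullback of the values of $E_R$ on finitely many semiprojective quotient stacks. The same diagram computes $E_R$ on the other stacks in the theorem, which are all projective over $\cX$. It also computes both sides of (4). The theorem now follows from Proposition~\ref{prop:quotient}.
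\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dgm}]
Take $B=\ZZ$ and $E=\Kinv$. Apply parts (1), (2) and (4) of Theorem~\ref{thm:main} with $R=\ZZ/p^m$ and $R'=\FF_p$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:uniform}
Fix $G$, representations $U$ and $V$ over $\ZZ$, and an integer $d$. There is a bound $p_0$ with the following property. Let $k$ be a field of characteristic $p>p_0$. Let $X_0\subset X$ be $G$-stable closed subschemes of $\PP(V_k)\times U_k$ with the same support, both cut out by equations of degree at most $d$ in each set of variables. Then $E([X/G])\simeq E([X_0/G])$ for every truncating invariant $E$.
\end{cor}

\begin{proof}
Such a pair is cut out by two $G$-stable subspaces of $\Sym^dV^\vee\otimes\Sym^{\le d}U^\vee$. So all pairs occur as fibers of one family over a scheme $H$ of finite type over $\ZZ$.

Consider an integral closed subscheme of $H$ of characteristic zero. It has a dense affine open subset $\Spec B$ on which one of two things happens. Either no fiber is a nilpotent thickening, or the family is a flat nilpotent thickening satisfying parts (2) and (4) of Theorem~\ref{thm:main}. By noetherian induction, finitely many such subsets cover all points of $H$ outside finitely many characteristics. Now take $R=k$.
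\end{proof}

\begin{cor}\label{cor:weibel}
Let $\cX$ be generically good over $\ZZ$, and suppose that $\cX_\QQ$ has a smooth cover by a scheme of dimension $d$. There is a constant $c$ such that, for almost all $p$ and all fields $k$ of characteristic $p$,
\[
\KH_i(\cX_k)=0\ \text{ for }i<-d,\qquad\K_i(\cX_k)=0\ \text{ for }i<-c.
\]
\end{cor}

\begin{proof}
Suppose first that $\cX$ is smooth. Then $\K(\cX_k)$ is the $\mathrm G$-theory of a noetherian stack, so it is connective and homotopy invariant \cite{Kha22}.

In general we may assume that $\cX$ is reduced, by Theorem~\ref{thm:main}(2). Choose a functorial resolution of $\cX_\QQ$ and spread it out. The singular locus and its preimage are generically good, and their generic fibers have smooth covers of dimension less than $d$. The bound for $\KH$ follows from Theorem~\ref{thm:main}(3,4) by induction on $d$.

By Proposition~\ref{prop:quotient} and the gluing argument above, $\TC(\cX_k)$ is bounded below independently of $k$. So the same holds for $\Kinv(\cX_k)$ when $\cX$ is smooth. The same induction extends this to all $\cX$, and the bound for $\K$ follows.
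\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{A stack for which every prime is bad}
Some hypothesis on the generic fiber, beyond finite cohomological dimension, is needed in Theorem~\ref{thm:main}. The following example uses the periodicity argument that Levy and Sosnilo apply to $\QQ^{S^2}$ in \cite[\S7.4]{LS}.

\begin{exm}\label{exm:ga}
Let $\cX=B\mathbb G_a=[(\mathbb A^2\setminus0)/\mathrm{SL}_2]$. Over $\QQ$ it has cohomological dimension one, and $\Perf(\cX_\QQ)$ is a $c$-category. Let $k=\FF_p$ for any prime $p$, and write $k[x_j]$ for the free associative algebra on a class of degree $j$. We claim that $\Kinv_{k[x_2]}(\cX)\to\Kinv_k(\cX)$ is not an equivalence.

The unit generates $\Perf(\cX)$ and $\Perf(\cX_k)$, so $\Perf(\cX)\otimes\Perf(k)=\Perf(\cX_k)$. For a $k$-linear category $\cC$, put
\[
N_j(\cC)=\fib(\Kinv(\cC\otimes_kk[x_j])\to\Kinv(\cC)).
\]
Let $A=k[u]/u^p$, and let $\cD$ be the bounded derived category of finite $A$-modules. The truncated exponential makes an $A$-module into a representation of $\mathbb G_a$, and differentiating recovers the module. So $\cD$ is a retract of $\Perf(\cX_k)$. It suffices to show that $N_2(\cD)\ne0$.

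Suppose $N_2(\cD)=0$. Since $A$ is connective, we get $N_2(\cD/\Perf(A))=0$. This quotient is the singularity category of a hypersurface, so it is linear over $k[x_2^{\pm1}]$. Hence $N_0(\cD/\Perf(A))=0$ as well. Both maps in
\[
N_0(\Perf(k))\to N_0(\Perf(A))\to N_0(\cD)
\]
are then equivalences, the first by nilinvariance. The composite is divisible by $p$, because $A$ has length $p$. So $p$ acts invertibly on $N_0(\Perf(k))$.

But $\K(k[x_0])=\K(k)$, while $\pi_{-1}(\TC(k[x_0])/p)$ is the cokernel of $a\mapsto a^p-a$ on $k[x_0]$. This cokernel is infinite, and the one for $k$ is finite. This is a contradiction.
\end{exm}

\subsection{Width zero}
Levy and Sosnilo ask whether the weight structure of a $c$-category of width $0$ restricts to compact objects \cite[\S7.1]{LS}. It need not. We use an idempotent ideal that was put to a similar purpose for tilting modules in \cite{BHPST}.

\begin{exm}
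Let $A$ be the enveloping algebra of $\mathfrak{sl}_2(\QQ)$, with augmentation ideal $I$. Let $x$ be a row vector whose entries form a basis of $\mathfrak{sl}_2$. This Lie algebra is perfect, so $x\sigma=0$ for some matrix $\sigma\in1+M_3(I)$. Let $P$ be the perfect complex in degrees $0$ and $-1$ with $\map(P,M)=\cof(\sigma:M^3\to M^3)$. It is nonzero. Let $\cC\subset\Perf(A)$ and the weight structure $w$ be generated by $P$.

An object $M\in\Ind(\cC)$ is $w$-connective if and only if it is a connective module. One direction is clear. For the other, suppose $M$ is $w$-connective. Then $\sigma$ is surjective on $(\pi_jM)^3$ for $j<0$, so $I$ kills these groups. Hence $\tau_{<0}M$ is right orthogonal to $\cC$. So the map $M\to\tau_{<0}M$ is null, and $M$ is connective.

The derived localization $A[\sigma^{-1}]$ is connective with $\pi_0=\QQ$. So the right adjoint $\Gamma$ of the inclusion of $\Ind(\cC)$ preserves connective modules. Now write a $w$-connective object $M$ as a filtered colimit of objects $y_\alpha\in\cC$. It is also a filtered colimit of connective perfect $A$-modules. So the transition maps out of each $y_\alpha$ eventually factor through such a module $N$, and hence through $\Gamma N$. Since $P$ is $w$-bounded, $w$ is a $c$-structure of width $0$.

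If $w$ restricted to $\cC$, its heart would contain a nonzero object $y\in\cC$. This would be a finitely generated projective $A$-module with $y/Iy=0$. But $\K_0(A)=\ZZ$, so $y$ would be stably zero. As $A$ is noetherian, this forces $y=0$.
\end{exm}

We close with the problem left open by Theorem~\ref{thm:main}.

\begin{qst}
For which moduli stacks of sheaves or of representations does Theorem~\ref{thm:dgm} hold at every prime?
\end{qst}

\end{document}
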